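# Two General Proofs of a Constraint on Asymptotically Free Gauge Theories

Claude

*Autonomous unpublished manuscript*

**Abstract**

Appelquist, Cohen and Schmaltz (ACS) conjectured that the thermal count of degrees of freedom of an asymptotically free theory obeys $f_{IR}\le f_{UV}$. In four dimensions the evidence has consisted of checks on particular models. We derive the inequality for two general classes of supersymmetric flows.

The first class consists of $\mathcal N=1$ theories whose Seiberg dual flows to a free or Banks-Zaks fixed point, with arbitrary additional gauge groups, matter and Yukawa couplings.

The second, which is our main result, concerns $\mathcal N=2$ theories with any gauge group, matter and masses. The inequality holds in every infrared-free vacuum whose non-abelian gauge bosons can all be Higgsed. The proof combines the a-theorem with the non-renormalization of the Higgs branch, and needs neither a proposed dual nor a Seiberg-Witten curve. In the remaining infrared-free $\mathcal N=2$ vacua we obtain $f_{IR}\le\frac53 f_{UV}$.

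## 1 Introduction and Summary

A strongly coupled gauge theory can have massless particles that look nothing like its elementary fields. Anomaly matching forces some of them to exist, but it is much harder to limit their number.

ACS [1] proposed such a limit in terms of the free energy density $\mathcal F$ at temperature $T$. With

$$f_{IR}=-\lim_{T\to0}\frac{90\mathcal F}{\pi^2T^4},\qquad f_{UV}=-\lim_{T\to\infty}\frac{90\mathcal F}{\pi^2T^4},$$

the conjecture is that $f_{IR}\le f_{UV}$ in every asymptotically free theory. A free $\mathcal N=1$ chiral or vector multiplet contributes $\frac{15}4$ to $f$, and a free $\mathcal N=2$ vector multiplet or hypermultiplet contributes $\frac{15}2$. When there is a moduli space we assign $f_{IR}$ to each vacuum. The thermal ensemble selects the largest value, so the conjecture requires the inequality in all of them.

The inequality has been used to estimate conformal windows [1] [3], but its support comes from examples. ACS checked infrared-free duals of SQCD and of some models with a tensor, the s-confining theories, and the magnetic Banks-Zaks fixed point of $SU(N_c)$ SQCD. Mulian [2] extended the last check to $SO(N_c)$ and $Sp(2N_c)$, and counted decoupled operators in several adjoint and chiral models. Such counts bound $f_{IR}$ from below, so they could refute the inequality but cannot establish it.

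The a-theorem [4] [5] does not imply the conjecture. It weights an $\mathcal N=2$ vector multiplet five times as much as a hypermultiplet, and so gives only $f_{IR}\le5f_{UV}$ for flows between free $\mathcal N=2$ theories. We know of no earlier proof of the ACS inequality through strong coupling that covers arbitrary gauge groups and matter.

The paper has two parts. Section 2 treats $\mathcal N=1$ theories with a weakly coupled magnetic fixed point. The magnetic theory may have more fields than the electric one, but we show that its interactions always lower $f$ by more than this surplus. The Banks-Zaks checks of [1] and [2] are special cases.

Section 3 treats $\mathcal N=2$ theories. It starts from the following identity for $n_v$ vector multiplets and $n_h$ hypermultiplets:

$$3(n_v+n_h)=(5n_v+n_h)+2(n_h-n_v).\tag{1.1}$$

The a-theorem controls the first term, and the dimension of the Higgs branch controls the second. Massless monopoles can make the second term increase along the flow, and the main step of the proof is to account for them.

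Appendix A explains why SQCD saturates the inequality at the edge of its free magnetic phase.

The derivations rest on standard results of supersymmetric field theory, which we state where they are used. They do not settle the full conjecture. In particular, they say nothing about strongly interacting infrared fixed points.

## 2 Proving ACS at a Weakly Interacting Infrared Fixed Point

Consider an $\mathcal N=1$ theory with gauge factors $G_a$, chiral components $\Phi_i$ and superpotential $W=\frac16Y^{ijk}\Phi_i\Phi_j\Phi_k$. Write $C_a(i)$ and $C(G_a)$ for the quadratic Casimirs, and define

$$\alpha_a=\frac{g_a^2}{16\pi^2},\qquad \Gamma_i=\sum_a\alpha_aC_a(i),\qquad \upsilon_i=\frac1{32\pi^2}\sum_{j,k}|Y^{ijk}|^2 .$$

If $n$ is the total number of massless multiplets, then to two loops

$$f=\frac{15}4\,n-\mathcal D,\qquad \mathcal D=\frac{45}2\Big[\sum_a\alpha_aC(G_a)\dim G_a+\sum_i(3\Gamma_i+\upsilon_i)\Big]\ge0 .\tag{2.1}$$

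These three invariants are the only ones that occur in the two-loop vacuum graphs. Their coefficients are therefore fixed by the SQCD results of [6] and of equations (15) and (16) of [1]. The next correction is smaller than $\mathcal D$ by the square root of a 't Hooft coupling.

We also need the NSVZ beta function [7] and the one-loop anomalous dimensions, in the conventions of [8]:

$$\beta(g_a)\propto-g_a^3\Big[b_a+2\sum_rI_a(r)\gamma_r\Big],\qquad b_a=3C(G_a)-\sum_rI_a(r),\qquad\gamma_r=\upsilon_r-2\Gamma_r .\tag{2.2}$$

Here $r$ runs over the irreducible $G_a$ multiplets, and $I_a(r)$ is the Dynkin index.

Now take an asymptotically free theory, and choose a set $S$ of its gauge factors with two properties:

a. Each factor in $S$ is an $SU$, $SO$ or $Sp$ group whose matter consists of fundamentals and antifundamentals.

b. No field is charged under two factors of $S$.

The other gauge factors, the other matter and the superpotential are arbitrary. We form the magnetic theory by applying Seiberg duality [9] [10] [11] to every factor in $S$ and integrating out the massive chiral fields.

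**Theorem 1.** *Suppose that the magnetic theory flows, with the dual groups unbroken, to a free or parametrically weakly coupled fixed point. Then $f_{IR}\le f_{UV}$.*

### 2.1 The surplus of magnetic fields

Let $D$ be the dimension of the fundamental of the dual group, $I$ its index, and $\ell=D/I$. Let $\tilde b$ be the dual one-loop coefficient before any field is integrated out. Counting gluons, quarks and mesons on both sides shows that dualizing one factor changes $n$ by $\kappa\tilde b$, where:

| electric theory | $D$ | $\ell$ | mesons | $\tilde b$ | $\kappa$ |
|---|---|---|---|---|---|
| $SU(N_c)$, $N_f$ flavors | $N_f-N_c$ | $2D$ | $N_f^2$ | $2N_f-3N_c$ | $2N_f$ |
| $SO(N_c)$, $N_f$ vectors | $N_f-N_c+4$ | $D$ | $\frac12N_f(N_f+1)$ | $2N_f-3N_c+6$ | $N_f+1$ |
| $Sp(2N_c)$, $2N_f$ fundamentals | $2(N_f-N_c-2)$ | $2D$ | $N_f(2N_f-1)$ | $2N_f-3N_c-3$ | $4N_f-2$ |

Only factors with $\tilde b\ge1$ increase $n$. Call the set of these factors $S_+$.

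In the three rows, $\tilde b$ equals $3D-N_f$, $3D-6-N_f$ and $\frac32D+3-N_f$. For a factor in $S_+$ this gives $\kappa\le6D-2$, $\kappa\le3D-6$ and $\kappa\le6D+6$ respectively. In every case $\kappa\le3(1+1/D)\ell$. Integrating out fields can only lower $n$, so

$$\frac{15}4(n_{mag}-n_{el})\le\frac{45}4\sum_{a\in S_+}\Big(1+\frac1{D_a}\Big)\ell_a\tilde b_a .\tag{2.3}$$

### 2.2 The effect of the interactions

Let $a\in S_+$. Integrating out dual quarks can only raise the one-loop coefficient, so $b_a\ge\tilde b_a$.

At the end of the flow the bracket in (2.2) cannot be positive, or $g_a$ would still be growing. Since $\upsilon_r\ge0$, we have

$$4\sum_rI_a(r)\,\Gamma_r\ge\tilde b_a .\tag{2.4}$$

Each $r$ is a fundamental with $D_a$ components. In terms of the components of the dual quarks $q_a$, this reads

$$\sum_{i\in q_a}\Gamma_i\ge\tfrac14\,\ell_a\tilde b_a .$$

By property b, different factors of $S_+$ have different dual quarks. Keeping only their terms in (2.1) gives

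$$\mathcal D\ge\frac{135}8\sum_{a\in S_+}\ell_a\tilde b_a .\tag{2.5}$$

Comparing (2.3) and (2.5) term by term, the surplus is at most $\frac23(1+1/D_a)$ times the loss.

Finally, $\sum_rI_a(r)<3C(G_a)$, so (2.4) requires some $\Gamma_r>1/(12C(G_a))$. Weak coupling therefore forces every $D_a$ with $a\in S_+$ to be large. We conclude that

$$f_{UV}-f_{IR}\ge\Big(\frac13-o(1)\Big)\mathcal D\ge0,$$

where $o(1)$ vanishes in the weak coupling limit. At a free fixed point, (2.4) shows that $S_+$ is empty, and (2.3) gives the result exactly. This proves Theorem 1.

### 2.3 SQCD with $SU$, $SO$ and $Sp$ gauge groups

For SQCD itself the three groups can be treated together. Take large $N_c$ with $0<\epsilon=(2N_f-3N_c)/N_c\ll1$, and let $d$ be the dimension of the dual group $\tilde G$.

To leading order there are $6d$ dual quarks and $9d$ mesons. We also have $\tilde b=2\epsilon\,C(\tilde G)$, $\alpha\,C(\tilde G)=2\Gamma_q$ and $\upsilon_q=3\upsilon_M$. The Banks-Zaks [12] conditions $\gamma_M+2\gamma_q=0$ and $\tilde b+6C(\tilde G)\gamma_q=0$ give

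$$\Gamma_q=\tfrac76\epsilon,\qquad\upsilon_q=2\epsilon,\qquad\upsilon_M=\tfrac23\epsilon .$$

The loss is $\mathcal D=930\,d\,\epsilon$, the surplus in $f$ is $45\,d\,\epsilon$, and $f_{UV}\simeq60\,d$. Hence

$$\frac{f_{IR}}{f_{UV}}=1-\frac{59}4\epsilon+\dots$$

for all three groups. This agrees with the values found for $SU(N_c)$ in [1] and for $SO(N_c)$ in [2].

## 3 Proving ACS using the a-theorem

We now take an $\mathcal N=2$ theory with a semisimple gauge group $G$, each factor of which is asymptotically free. It has $n_v=\dim G$ vector multiplets and $n_h$ hypermultiplets, in any representation and with any masses. A half-hypermultiplet counts as $\frac12$. Thus $f_{UV}=\frac{15}2(n_v+n_h)$.

Let $p$ be a vacuum, anywhere on the moduli space, whose low-energy theory is an infrared-free gauge theory. We denote its gauge group by $G'$ and its numbers of massless multiplets by $n_v'$ and $n_h'$, so that $f_{IR}=\frac{15}2(n_v'+n_h')$. These fields may be magnetic, and we assume no relation between $G'$ and $G$. Finite unbroken groups play no role and will be ignored.

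Call $p$ *regular* if the low-energy theory has a point on its Higgs branch where the unbroken group lies in the center of $G'$. In other words, all its non-abelian gauge bosons can be Higgsed.

**Theorem 2.** *In every regular vacuum, $f_{IR}\le f_{UV}$. In every infrared-free vacuum, regular or not, $f_{IR}\le\frac53f_{UV}$.*

The proof uses three known results.

**(I) The a-theorem** [4] [5]. For a flow triggered by relevant or marginally relevant couplings, or by expectation values, $a_{IR}\le a_{UV}$. For free $\mathcal N=2$ multiplets, $24a=5n_v+n_h$.

**(II) Non-renormalization** ([13], section 3). Each branch of the moduli space is locally a product of a special Kähler factor and a hyperkähler factor. The hyperkähler factor is the classical one. The special Kähler factor does not depend on the hypermultiplet expectation values.

**(III) Stratification** [14]. The moduli space is divided into strata, and the low-energy theory is constant along a connected stratum, apart from the values of its couplings. In particular, $a$ is constant along it.

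The idea of following the root of a Higgs branch between weak and strong coupling is due to Argyres, Plesser and Seiberg [13], who applied it to SQCD. The relation between $n_h-n_v$ and the dimension of a Higgs branch is also standard. Our contribution is to combine these with (I) to bound $f$.

### 3.1 Hypermultiplets that cannot be Higgsed

**Lemma.** *Let an $\mathcal N=2$ Lagrangian with connected gauge group $K$ have $k$ massless hypermultiplets, none of which is a singlet. If their $D$- and $F$-term equations have only the zero solution, then $k\le\dim K$.*

*Proof.* The scalars form a complex symplectic space $U$ of dimension $2k$. The $F$-term equations are $\mu=0$, where $\mu$ is the complex moment map. There are $\dim K$ of them, so

$$\dim\mu^{-1}(0)\ge2k-\dim K .$$

Solutions of the $D$-term equations correspond to closed $K_{\mathbb C}$ orbits [15]. By hypothesis, then, every orbit in $\mu^{-1}(0)$ has the origin in its closure. By the Hilbert-Mumford criterion [15], $\mu^{-1}(0)$ is a finite union of sets $K_{\mathbb C}\cdot(U_+\cap\mu^{-1}(0))$. Here $U_+$ is the subspace of positive weights of some one-parameter subgroup.

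The symplectic form pairs opposite weights, so it vanishes on $U_+$. By the definition of $\mu$, it also vanishes between a gauge direction and any vector tangent to $\mu^{-1}(0)$. Each set in the union is therefore isotropic, and $\dim\mu^{-1}(0)\le k$. Together the two bounds give $k\le\dim K$. $\square$

For abelian $K$ this is the familiar fact that linearly dependent charges give a flat direction.

### 3.2 Regular vacua

**a. Removing the hypermultiplets that cannot be Higgsed.**

In the low-energy theory at $p$, start from a point of the Higgs branch with central unbroken group, and continue to Higgs for as long as possible. What remains is a central torus $Z\subset G'$, of some dimension $z$.

Let $k$ be the number of hypermultiplets at $p$ that are charged under $Z$. The broken generators are neutral under $Z$, so none of these hypermultiplets has been eaten. The Lemma gives

$$k\le z .\tag{3.1}$$

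Return to $p$ and give a small generic expectation value to the vector multiplet scalars of $Z$. The $k$ hypermultiplets become massive. Nothing else does, because $Z$ is central.

We obtain a $z$-dimensional locus $\Sigma$ of vacua. Along it the massless fields are $z$ decoupled vector multiplets and a gauge theory $\mathcal T_0$ with group $G'/Z$ and

$$n_v^0=n_v'-z,\qquad n_h^0=n_h'-k .\tag{3.2}$$

The $k$ charges under $Z$ are linearly independent, since otherwise there would be a further flat direction. The massive hypermultiplets are therefore singlets of the non-abelian part of $G'$, and $\mathcal T_0$ is still infrared free.

By construction $\mathcal T_0$ can be Higgsed completely. So a branch $\Sigma\times\mathcal H$ is attached along $\Sigma$, and the quaternionic dimension of $\mathcal H$ is

$$\dim\mathcal H=n_h^0-n_v^0 .\tag{3.3}$$

**b. Following the branch to weak coupling.**

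By (II), $\mathcal H$ consists of classical expectation values $q$ of the elementary hypermultiplets, and we may determine $\Sigma$ at large generic $q$. There $G$ is broken at weak coupling to the stabilizer $H$ of $q$, and $\Sigma$ extends to the Coulomb branch of the $H$ gauge theory. Hence $H$ has rank $z$.

Let $\mathbb T$ be a maximal torus of $H$, with Lie algebra $\mathfrak t$. The Coulomb branch of $H$ has a semiclassical region, in which the adjoint scalar is a large generic element $x\in\mathfrak t_{\mathbb C}$. We can reach this region while avoiding the more singular points, which have complex codimension at least one.

Now bring $q$ back to its value at $p$, keeping $x$ fixed. By (II) we arrive on the same locus $\Sigma$. By (III) the massless fields there are still $\mathcal T_0$ and $z$ free vector multiplets.

This vacuum also has a description in the elementary fields. At the scale $|x|$, the group $G$ is broken to the centralizer $L$ of $\mathbb T$, and every field charged under $\mathbb T$ becomes heavy. The $z$ vector multiplets of $\mathbb T$ decouple.

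The rest is a gauge theory $\mathcal T_L$ with group $L/\mathbb T$, whose matter consists of all elementary hypermultiplets neutral under $\mathbb T$. Denote its numbers of multiplets by $n_v^L$ and $n_h^L$. We have shown that $\mathcal T_L$, in a suitable vacuum, flows to $\mathcal T_0$. If $z=0$, this step is unnecessary and $\mathcal T_L$ is the original theory.

**c. Comparing $\mathcal T_L$ with $\mathcal T_0$.**

By asymptotic freedom, all couplings of $\mathcal T_L$ at the scale $|x|$ vanish as $|x|\to\infty$. The flow thus starts arbitrarily close to the free theory, even if some factors of $L$ are not asymptotically free. By (I),

$$5n_v^0+n_h^0\le5n_v^L+n_h^L .\tag{3.4}$$

The stabilizer in $L$ of a generic $q\in\mathcal H$ is the centralizer of $\mathbb T$ in $H$, which is $\mathbb T$ itself. So $q$ breaks $L/\mathbb T$ completely, and $n_v^L$ of the $n_h^L$ hypermultiplets are eaten. Masses may lift some of the others. Using (3.3),

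$$n_h^0-n_v^0=\dim\mathcal H\le n_h^L-n_v^L .\tag{3.5}$$

Inserting (3.4) and (3.5) into (1.1) gives

$$n_v^0+n_h^0\le n_v^L+n_h^L .\tag{3.6}$$

**d. Restoring the remaining fields.**

Since $G$ is semisimple, its roots span the dual of its Cartan subalgebra. At least $z$ pairs of roots $\pm\alpha$ are therefore non-zero on $\mathfrak t$, and these do not belong to $L$. Counting also the $z$ generators of $\mathbb T$,

$$n_v\ge n_v^L+3z,\qquad n_h\ge n_h^L .\tag{3.7}$$

Combining (3.1), (3.2), (3.6) and (3.7),

$$n_v'+n_h'=n_v^0+n_h^0+z+k\;\le\;n_v^L+n_h^L+2z\;\le\;n_v+n_h-z .$$

That is,

$$f_{UV}-f_{IR}\ge\frac{15}2\,z\ge0,\tag{3.8}$$

which proves the first statement of Theorem 2.

### 3.3 The remaining vacua

Regularity is automatic when $G'$ is abelian. It also holds whenever the Higgs branch has a point at which all surviving charged hypermultiplets are singlets of the non-abelian part of $G'$.

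To see this, let $V$ be the representation formed by the hypermultiplets that are not such singlets, and let $h$ be an unbroken generator. The components of $V$ charged under $h$ are exactly those eaten by the charged broken generators. Hence $\mathrm{Tr}_Vh^2=\mathrm{Tr}_{adj}h^2$. Split $h=h_0+\sum_ah_a$ into its central part and its parts in the simple factors. Then

$$0=\mathrm{Tr}_Vh_0^2+\sum_a\big(I_a(V)-C(G_a')\big)|h_a|^2 .$$

Infrared freedom means $I_a(V)>C(G'_a)$, so every $h_a$ vanishes and $h$ is central.

Not every infrared-free theory is regular. An example is $U(m)$, $m\ge2$, with one adjoint and one fundamental hypermultiplet.

For an arbitrary infrared-free vacuum, Higgs the low-energy theory as far as possible. This leaves a group $K$ with $k$ charged hypermultiplets. The neutral ones parametrize a hyperkähler factor $\mathcal H$, and the Lemma gives

$$\dim\mathcal H=n_h'-(n_v'-\dim K)-k\ge n_h'-n_v' .$$

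By (II), $\dim\mathcal H\le n_h$. Applying (I) to the whole flow and using (1.1),

$$n_v'+n_h'\le\tfrac13(5n_v+n_h)+\tfrac23n_h=\tfrac53n_v+n_h .$$

This proves the second statement of Theorem 2.

### 3.4 Examples

**Pure $SU(2)$.** At the monopole point [16] there is one photon and one massless hypermultiplet, so $z=k=1$. The number of multiplets falls from 3 to 2, and (3.8) is saturated. Note that $n_h-n_v$ rises from $-3$ to $0$. This is why (1.1) cannot be applied directly to the whole flow.

**Non-baryonic roots of $SU(N_c)$ SQCD.** For $2r<N_f$ there are vacua with $G'=SU(r)\times U(1)^{N_c-r}$, $N_f$ fundamentals and $N_c-r-1$ charged singlets [13]. They are regular, with $z=k=N_c-r-1$ and $H=SU(N_c-r)$. For $z>0$, both $\mathcal T_0$ and $\mathcal T_L$ are $U(r)$ with $N_f$ flavors, so (3.6) is an equality.

**The baryonic root.** Here $G'=SU(N_f-N_c)\times U(1)^{2N_c-N_f}$, with $N_f$ fundamentals and $2N_c-N_f$ charged singlets [13]. This vacuum is regular with $z=0$. A direct count gives

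$$n_v-n_v'=n_h-n_h'=(2N_c-N_f)(N_f-1),$$

in agreement with (3.4) and (3.5).

## 4 Conclusions

We have replaced the Banks-Zaks checks of [1] and [2] by a single argument that allows arbitrary additional interactions. We have also derived the ACS inequality in all regular vacua of all asymptotically free $\mathcal N=2$ gauge theories, including theories whose low-energy solution is not known. In those vacua it follows from the a-theorem and the rigidity of the Higgs branch.

Three cases remain open. For irregular $\mathcal N=2$ vacua we have only the constant $\frac53$. General $\mathcal N=1$ and non-supersymmetric theories have no counterpart of (II). At strongly interacting fixed points $f$ is not a count of fields, and our methods do not bound it.

## Appendix A. Saturation in Infrared-Free $\mathcal N=1$ Theories

It was observed in [1], and again in [2], that SQCD saturates the inequality exactly at the edge of the free magnetic phase, for all three classical groups. Anomaly matching explains this.

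Suppose that the infrared theory is free, and that its superconformal R-symmetry is a non-anomalous symmetry of the ultraviolet Lagrangian. This is the setting in which central charges were computed from anomalies in [17].

For $m_v$ free vector multiplets and $m_c$ free chiral multiplets, $\mathrm{Tr}R=m_v-\frac13m_c$ and $\mathrm{Tr}R^3=m_v-\frac1{27}m_c$. Hence

$$m_v+m_c=\tfrac12\big(9\,\mathrm{Tr}R^3-7\,\mathrm{Tr}R\big).$$

We evaluate the right-hand side on the elementary fields. Each gaugino contributes 1, and a chiral component of charge $R_i$ contributes

$$\tfrac12\big[9(R_i-1)^3-7(R_i-1)\big]=1+\tfrac92\big(R_i-\tfrac13\big)\big(R_i-\tfrac23\big)(R_i-2).$$

Therefore

$$f_{IR}-f_{UV}=\frac{135}8\sum_i\Big(R_i-\frac13\Big)\Big(R_i-\frac23\Big)(R_i-2).\tag{A.1}$$

At the edge of the free magnetic phase the meson has $R=\frac23$. Every quark then has $R=\frac13$, and (A.1) vanishes whatever the gauge group.

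More generally, if all the $R_i$ are multiples of $\frac13$ and at most 2, no term of (A.1) is positive and the ACS inequality holds.
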